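\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem*{uncor}{Corollary}
\newtheorem{snthm}{Theorem}
\newtheorem{snprop}{Proposition}
\DeclareMathOperator{\Lg}{lg}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Pac}{P^L_{\mathrm{ac}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\V}{\mathcal{V}}

\title[Sharp dispersive estimates for noncommutative radial waves]{Sharp Dispersive Estimates for Noncommutative Radial Waves: Critical Potentials and Optimal Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $L=L_0+V$ on the half lattice, where $L_0$ is the discrete Laguerre operator that governs radial waves on the noncommutative plane. For a rank one boundary potential, Krueger and Soffer proved decay at the rate $t^{-1}\log^{-2}t$ with cubic weights. We treat every real potential whose absolute sums over dyadic blocks are bounded, which is the scaling critical class. We prove that the unweighted $\ell^1\to\ell^\infty$ estimate with rate $t^{-1}$ holds if and only if the generalized eigenfunctions are uniformly bounded. When it holds, and also for every summable potential, we characterize the nondecreasing weights that give the rate $t^{-1}\log^{-2}t$. One logarithmic moment of $V$ implies the unweighted estimate, with or without a threshold resonance. Without a resonance the optimal weight is $\log^2(2+x)$. Examples show that the conditions on $V$ are sharp.
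\end{abstract}

\maketitle

\section{Introduction and Background}

A radial scalar field on the noncommutative plane can be expanded in the spectral projections of the harmonic oscillator. The Moyal product then becomes the pointwise product of the coefficients, and the negative Laplacian becomes a multiple of
\[
L_0v(x)=-(x+1)v(x+1)+(2x+1)v(x)-xv(x-1),\qquad x=0,1,2,\dots;
\]
see Chen, Fr\"ohlich and Walcher \cite{CFW}. The site $x$ plays the role of the squared radius, so a potential of size $1/x$ corresponds to an inverse square potential in the plane. Perturbations of $L_0$ arise when one linearizes about a noncommutative soliton. Stability arguments call for a decay rate that is integrable in time.

Krueger and Soffer \cite[Theorem 3]{KS1} obtained such a rate for $L=L_0-qP_0$, where $q>0$ and $P_0$ projects onto the site $0$. With the weight $(x+\kappa)^{-3}$ on each side, they showed that the continuous part of $e^{-itL}$ is $\mathcal O(t^{-1}\log^{-2}t)$ from $\ell^1$ to $\ell^\infty$. In \cite{KS2} they treated the matrix operator linearized at a soliton, with the same weights.

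Subsequent sharp results concern unperturbed operators. Durhuus and Gayral \cite{DG} had found the unweighted bound $t^{-1}(1+\log t)$ for $L_0$. Kostenko and Teschl \cite{KT} then proved that $\|e^{-itL_0}\|_{\ell^1\to\ell^\infty}=(1+t^2)^{-1/2}$. The generalized Laguerre operators were studied by Koornwinder, Kostenko and Teschl \cite{KKT} and by Li \cite{Li}. These papers rely on an explicit formula for the propagator in terms of Jacobi polynomials. For perturbations, Yafaev \cite{Ya} developed the scattering theory. We know of no earlier unweighted $t^{-1}$ estimate for $L_0+V$ with $V\neq0$, and of no improvement of the weights in \cite{KS1}.

For Schr\"odinger operators on $\mathbb R^2$, the rate $t^{-1}\log^{-2}t$ goes back to Murata \cite{Mu} and the unweighted estimate is due to Schlag \cite{Sch}. Erdo\u{g}an and Green \cite{EG} obtained Murata's rate with the weight $\log^2(2+|x|)$. The radial problem is studied in \cite{HKT}.

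In this paper we give necessary and sufficient conditions for the unweighted and weighted estimates for $L_0+V$. For the operator of \cite{KS1} we obtain the unweighted rate $t^{-1}$, we replace the cubic weight by $\log^2(2+x)$, and we show that no smaller weight will do.

At an energy of size $\Lambda$ we divide the lattice at a site $X$ comparable to $\max(\Lambda,\Lambda^{-1})$. Beyond $X$ we follow the Jost function by a Pr\"ufer recursion, in the spirit of \cite{KRS}, and estimate it in a Wiener algebra, as is done for other operators in \cite{GS,BG}. Before $X$ the potential is a small perturbation if $\Lambda$ is large. If $\Lambda$ is bounded we use instead a Hermite--Biehler polynomial, as in de Branges' theory \cite{dB}. It shows that bounds on the spectral measure alone exclude narrow resonances and force the eigenfunctions to be smooth in the energy. This is what makes an exact criterion possible.

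\section{Notation}

Let $\mathbb Z_+=\{0,1,\dots\}$, and let $\{\chi_x\}$ be the standard basis of $\mathscr H=\ell^2(\mathbb Z_+)$. For an operator $T$ put $T(x,y)=(\chi_x,T\chi_y)$, so that $\|T\|_{1\to\infty}=\sup_{x,y}|T(x,y)|$. We write $R^T_z=(T-z)^{-1}$, $H_x=\sum_{j=1}^xj^{-1}$, $x\wedge y=\min(x,y)$ and
\[
Dv(x)=(x+1)\big(v(x+1)-v(x)\big),\qquad Dv(-1)=0 .
\]
Thus $L_0v(x)=Dv(x-1)-Dv(x)$. For $r\ge0$ put $\Lg r=\log(2+r)$, and note that
\begin{equation}\label{lg}
\Lg(rs)\le\Lg r+\Lg s\le C\,\Lg r\,\Lg s .
\end{equation}
The symbol $\partial$ differentiates in the energy $\lambda$, and $\widehat f(s)=\int e^{-is\lambda}f(\lambda)\,\dd\lambda$. Constants in $\lesssim$ and $\asymp$ may depend on the potential, the weight and fixed parameters or cutoffs. They never depend on times, energies or lattice sites.

\section{Results}

\begin{defn}
Let $L_0$ be the self-adjoint closure of the above difference operator on finitely supported sequences. Let $L=L_0+V$, with $V$ real and bounded. We write $V\in\V$ if
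\[
\|V\|_\V:=\sup_{N\ge0}\sum_{N\le x\le2N}|V(x)|<\infty,
\]
and $V\in\V_0$ if these sums tend to zero as $N\to\infty$.
\end{defn}

The class $\V$ contains all potentials that are $\mathcal O(1/x)$. The class $\V_0$ contains all that are summable or $o(1/x)$.

\begin{defn}
For $z\in\mathbb C$ let $u_z$ be the sequence with $Lu_z=zu_z$ and $u_z(0)=1$. Put
\[
U_z(x)=\big(u_z(x),Du_z(x-1)\big),\qquad \rho(x)=|U_0(x)|>0,
\]
and $\rho(r)=\rho(\lfloor r\rfloor)$ for real $r\ge0$.
\end{defn}

\begin{snprop}\label{prop}
Suppose that $\sum|V(x)|(x+1)^{-1/2}<\infty$, as is the case for $V\in\V$. The spectrum of $L$ is discrete in $(-\infty,0)$ and purely absolutely continuous in $(0,\infty)$. There is a continuous function $F$ without zeros on $(0,\infty)$ such that, with $\Phi_\lambda=u_\lambda/F(\lambda)$,
\[
K(t,x,y):=\big(e^{-itL}\Pac\big)(x,y)=\int_0^\infty e^{-it\lambda}\,\Phi_\lambda(x)\overline{\Phi_\lambda(y)}\,\dd\lambda .
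\]
\end{snprop}

The first theorem makes no assumption on the threshold.

\begin{snthm}\label{T1}
For $V\in\V$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\|e^{-itL}\Pac\|_{1\to\infty}\le C(1+|t|)^{-1}$ for all $t\in\mathbb R$.
\item[(b)] $\sup_{\lambda>0,\,x\in\mathbb Z_+}|\Phi_\lambda(x)|<\infty$.
\end{enumerate}
They follow from the condition below, and are equivalent to it if $V\in\V_0$.
\begin{enumerate}
\item[(c)] $\rho(x)\le C\rho(y)$ whenever $x\le y$.
\end{enumerate}
\end{snthm}

A \emph{weight} is a nondecreasing function $W:\mathbb Z_+\to(0,\infty)$. For $\gamma\ge0$ consider the estimate
\begin{equation}\label{W}
\|W^{-1}e^{-itL}\Pac W^{-1}\|_{1\to\infty}=\mathcal O(t^{-1}\log^{-2\gamma}t),\qquad t\to\infty .
\end{equation}
The rate of \cite{KS1} is the case $\gamma=1$.

\begin{snthm}\label{T2}
Suppose that $V\in\V_0$, or that $V\in\V$ and {\rm(a)} holds. Then \eqref{W} holds if and only if
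\begin{enumerate}
\item[(i)] $W(x)\gtrsim\Lg^{2\gamma}x$, and
\item[(ii)] $|\Phi_\lambda(x)|\lesssim W(x)\Lg^{-\gamma}(1/\lambda)$ for all $\lambda>0$ and $x\in\mathbb Z_+$.
\end{enumerate}
If $V\in\V_0$, then {\rm(ii)} may be replaced by
\begin{enumerate}
\item[(ii$'$)] $\rho(x)\Lg^\gamma N\lesssim W(x)\rho(N)$ whenever $x\le N$.
\end{enumerate}
\end{snthm}

The criteria can be checked for large classes. Consider the moment condition
\begin{equation}\label{mom}
\sum_x|V(x)|\Lg x<\infty .
\end{equation}
Under it $a_V:=\sum V(x)u_0(x)$ converges. We shall see that $a_V=0$ exactly when $u_0$ is bounded, which is the case of a threshold resonance.

\begin{snthm}\label{T3}
\begin{enumerate}
\item Under \eqref{mom}, estimate {\rm(a)} holds.
\item Suppose that \eqref{mom} holds and $a_V\ne0$, or that $0\le V\in\V$ and $V\not\equiv0$. Then {\rm(a)} holds, and \eqref{W} holds with $\gamma=1$ if and only if $W(x)\gtrsim\Lg^2x$. Moreover, for $t\ge1$ and $x\le y$,
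\begin{equation}\label{point}
|K(t,x,y)|\lesssim\frac1t\,\frac{\Lg(x\wedge N)\,\Lg(y\wedge N)}{\Lg^2N},\qquad N=t\wedge\frac{t^2}{y+1}.
\end{equation}
\item Assume \eqref{mom}. If $a_V\neq0$, then for all $x,y$
\[
\lim_{t\to\infty}t\log^2t\;K(t,x,y)=-i\,a_V^{-2}\,u_0(x)u_0(y).
\]
If $a_V=0$, then \eqref{W} fails for every weight and every $\gamma>0$.
\end{enumerate}
\end{snthm}

For $V=-qP_0$ one has $u_0(x)=1-qH_x$ and $a_V=-q$. This gives the following.

\begin{uncor}
For $L=L_0-qP_0$ with $q\ne0$, both {\rm(a)} and \eqref{point} hold. The rate $t^{-1}\log^{-2}t$ holds for exactly those weights with $W(x)\gtrsim\log^2(2+x)$, and
\[
\lim_{t\to\infty}t\log^2t\;K(t,x,y)=-i\,(H_x-q^{-1})(H_y-q^{-1}).
\]
\end{uncor}

Neither \eqref{mom} nor the condition $V\in\V$ can be relaxed in Theorem \ref{T3}.

\begin{snthm}\label{T4}
Let $\omega:\mathbb Z_+\to[1,\infty)$.
\begin{enumerate}
\item If $\omega(x)=o(\log x)$, there is $V$ with $\sum|V|\omega<\infty$ for which {\rm(a)} fails. There is another such $V$ for which $u_0$ is unbounded, yet \eqref{W} with $\gamma=1$ fails for every weight.
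\item If $\omega(x)\to\infty$, there is $V$ with $0\le V(x)\le\omega(x)/(x+1)$ for which $L$ is purely absolutely continuous and {\rm(a)} fails.
\end{enumerate}
\end{snthm}

We do not characterize \eqref{W} for potentials in $\V\setminus\V_0$ that violate (a), and we do not treat the matrix operator of \cite{KS2}.

\section{Spectral Properties of $L_0$}

For $V=0$ the solution $u_\lambda(x)$ is the Laguerre polynomial $\phi_\lambda(x)$ of degree $x$. The functions $\Phi^0_\lambda(x)=e^{-\lambda/2}\phi_\lambda(x)$ are orthonormal in $L^2(0,\infty)$ and diagonalize $L_0$. We use the classical uniform bound
\begin{equation}\label{AW}
|\Phi^0_\lambda(x)|\le C\lambda^{-1/3},\qquad\lambda\ge1,\quad x\in\mathbb Z_+,
\end{equation}
see \cite[Theorem 8.91.2]{Sz} or \cite{AW}.

Let $\psi_z=R^{L_0}_z\chi_0$ for $\im z>0$, and put $h_z=e^{z/2}\psi_z$. The Laplace transform of $\phi_\lambda(x)$ gives
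\[
e^{-sL_0}(x,0)=\frac{s^x}{(1+s)^{x+1}}=\frac1{s\,x!}\int_0^\infty e^{-r-r/s}r^x\,\dd r .
\]
Integrate against $e^{-as}$, use $\int_0^\infty e^{-as-r/s}s^{-1}\dd s=2K_0(2\sqrt{ar})$, and continue analytically in $a=-z$. The result is
\begin{equation}\label{hankel}
\psi_z(x)=\frac{2\pi i}{x!}\int_0^\infty e^{-s^2}s^{2x+1}H_0^{(1)}(2s\sqrt z)\,\dd s ,
\end{equation}
where $H_0^{(1)}$ is the Hankel function. This continues $h_z$ analytically across $(0,\infty)$.

Write $\{f,g\}(x)=f(x)Dg(x-1)-g(x)Df(x-1)$ for the Wronskian. The equation $(L_0-z)\psi_z=\chi_0$ and Stone's formula give, for $\lambda>0$ and $x\ge1$,
\begin{equation}\label{wr}
\{h_\lambda,\Phi^0_\lambda\}=1,\qquad\Phi^0_\lambda=\frac{h_\lambda-\overline{h_\lambda}}{2\pi i},\qquad\{h_\lambda,\overline{h_\lambda}\}=-2\pi i .
\end{equation}
Also $R^{L_0}_{\lambda+i0}(x,y)=\Phi^0_\lambda(x)h_\lambda(y)$ for $x\le y$.

\begin{lem}\label{wkb}
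Let $\nu=x+\frac12$, $0<|z|\le\nu$ and $|\arg z|\le\pi/3$. Put $\alpha=\arcsin\sqrt{z/(4\nu)}$ and $\Theta=\nu(2\alpha+\sin2\alpha)$. Then, with an absolute constant,
\[
|e^{-i\Theta}h_z(x)|\le C(|z|\nu)^{-1/4}.
\]
\end{lem}

\begin{proof}
We have $|\alpha|\le\pi/6$. The point $s_0=\sqrt\nu\,e^{i\alpha}$ satisfies
\[
is_0\sqrt z=s_0^2-\nu,\qquad z/2+s_0^2=\nu+i\nu\sin2\alpha,\qquad\re s_0^2\ge0 .
\]
Rotate the path in \eqref{hankel} to $s=s_0r$, $r>0$. With $\widetilde H(w)=e^{-iw}H_0^{(1)}(w)$ we obtain
\[
h_z(x)=2\pi i\,\frac{\nu^\nu e^{-\nu}}{x!}\,s_0\,e^{i\Theta}\int_0^\infty e^{-s_0^2(r-1)^2}(re^{1-r})^{2\nu}\,\widetilde H(2s_0r\sqrt z)\,\dd r .
\]
Now $|\widetilde H(w)|\le C|w|^{-1/2}$ for $|\arg w|\le\pi/3$, and $\int_0^\infty(re^{1-r})^{2\nu}r^{-1/2}\dd r\le C\nu^{-1/2}$. Stirling's formula completes the proof.
\end{proof}

\begin{defn}
Let $A\ge32$ be a constant, to be fixed after \eqref{small}. For $\Lambda>0$ put
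\[
J=[\Lambda/4,4\Lambda],\quad J^*=[\Lambda/8,8\Lambda],\quad X=\lceil A\max(\Lambda,\Lambda^{-1})\rceil,\quad\Omega_n=\sqrt{n/\Lambda}.
\]
For integers $n\ge X$ and functions $f$ of $\lambda$ put
\[
\|f\|_n=\sum_{k=0}^6\frac{\sup_J|\partial^kf|}{k!\,\Omega_n^k},\qquad[f]_n=\frac1{2\pi}\int\Big(1+\frac{|s|}{\Omega_n}\Big)^2|\widehat f(s)|\,\dd s .
\]
A \emph{cutoff} is a function $\zeta_\Lambda=\zeta(\cdot/\Lambda)$ with a fixed real $\zeta\in C_c^\infty((1/4,4))$.
\end{defn}

Both norms are submultiplicative, invariant under conjugation and nonincreasing in $n$. If $\|f\|_n\lesssim1$ and $|f|\gtrsim1$ on $J$, then $\|1/f\|_n\lesssim1$. Note that $\Lambda\Omega_n=\sqrt{\Lambda n}\ge1$. Hence the Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{bern}
[\zeta_\Lambda f]_n\lesssim\Omega_n^{1/2}\sum_{k\le3}\Omega_n^{-k}\|\partial^kf\|_{L^2(J)}\lesssim(\Lambda n)^{1/4}\|f\|_n .
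\end{equation}
We often omit the subscript $\lambda$.

\begin{lem}\label{free}
For $n\ge X$ and $s\in\mathbb R$ one has $\|h(n)\|_n\lesssim(\Lambda n)^{-1/4}$ and
\[
\big|(\zeta_\Lambda h(n))^\wedge(s)\big|\lesssim\Omega_n^{-1}(1+|s|/\Omega_n)^{-2},\qquad\big|(\zeta_\Lambda h(n)^2)^\wedge(s)\big|\lesssim\Lambda(\Lambda n)^{-3/4}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{wkb} and Cauchy's estimates, $h(n)=e^{i\Theta}a$ with $|\partial^ka|\lesssim\Lambda^{-k}(\Lambda n)^{-1/4}$ on $J$. Also $\partial\Theta=(\nu/\lambda-1/4)^{1/2}$. So $|\partial^k\Theta|\lesssim\Omega_n\Lambda^{1-k}$ for $k\ge1$, and $|\partial^2\Theta|\asymp\Omega_n/\Lambda$. This gives the first bound.

Van der Corput's lemma bounds the Fourier transform of $e^{i\Theta}$ or $e^{2i\Theta}$ times a compactly supported amplitude. The bound is the total variation of the amplitude times $C(\Lambda/\Omega_n)^{1/2}=C\Lambda(\Lambda n)^{-1/4}$. Apply this to $\zeta_\Lambda h(n)$, to $\Omega_n^{-2}\partial^2(\zeta_\Lambda h(n))$ and to $\zeta_\Lambda h(n)^2$.
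\end{proof}

\begin{lem}\label{freehigh}
For $\Lambda\ge16$, $x,y\le X$, $\lambda\in J$ and fixed $k$,
\[
|\partial^k\Phi^0(x)|\lesssim\Lambda^{-1/3},\quad\|\partial^k\Phi^0(x)\|_{L^2(J)}^2\lesssim\frac{x+1}\Lambda,\quad|\partial^kR^{L_0}_{\lambda+i0}(x,y)|\lesssim\Lambda^{-2/3}\log\Lambda .
\]
\end{lem}

\begin{proof}
Laguerre's equation for $f=\Phi^0(x)$ reads
\[
\partial^2f+\lambda^{-1}\partial f+\Big(\frac{x+1/2}\lambda-\frac14\Big)f=0 .
\]
Its coefficients and their derivatives are uniformly bounded for $\lambda\ge\Lambda/16$. Hence $|\partial^kf(\lambda)|^2\lesssim\int_{\lambda-1}^{\lambda+1}f^2$ on $J^*$. The first two bounds now follow, on all of $J^*$, from \eqref{AW} and from $\int\lambda f^2\,\dd\lambda=2x+1$.

For the third, write the resolvent kernel as $\int\Phi^0_\mu(x)\Phi^0_\mu(y)(\mu-\lambda-i0)^{-1}\dd\mu$. Split it with a smooth function of $\mu/\Lambda$ that is supported in $[1/8,8]$ and equals $1$ on $[1/5,5]$. In the local part the numerator and its derivatives are $\mathcal O(\Lambda^{-2/3})$, which gives $\mathcal O(\Lambda^{-2/3}\log\Lambda)$. The other part and its derivatives are $\mathcal O(\Lambda^{-1})$, by orthonormality.
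\end{proof}

\section{Spectral Properties of $L$}

Let $V_n=V1_{[0,n)}$, and let $u^n_z$ be the solution $u_z$ for the potential $V_n$. It agrees with $u_z$ on $[0,n]$ and is a free solution on $[n-1,\infty)$. For $n\ge1$ define
\begin{equation}\label{Fn}
F_n(z)=\{h_z,u_z\}(n)=e^{z/2}+\sum_{x<n}V(x)h_z(x)u_z(x).
\end{equation}
The second expression follows by summing the increments of the Wronskian. By \eqref{wr}, for $\lambda>0$,
\begin{equation}\label{rep}
u^n_\lambda(x)=\frac{\overline{F_n}\,h_\lambda(x)-F_n\,\overline{h_\lambda(x)}}{2\pi i},\qquad x\ge n-1 .
\end{equation}
In particular $F_n(\lambda)\neq0$. Put $\Phi^n=u^n/F_n$ and $S_n=\overline{F_n}/F_n$. Then \eqref{Fn} and \eqref{rep} give the recursion
\begin{equation}\label{pruf}
F_{n+1}=(1+\varepsilon_n)F_n,\qquad\varepsilon_n=\frac{V(n)}{2\pi i}\big(S_nh(n)^2-|h(n)|^2\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop}]
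Let $f_z$ solve the equation with potential $V_n$ at the sites $x\ge1$, and agree with $h_z$ for $x\ge n-1$. The resolvent kernel of $L_0+V_n$ is $u^n_z(x)f_z(y)/F_n(z)$ for $x\le y$ and $\im z>0$. It extends continuously to $(0,\infty)$. Formula \eqref{rep} holds at all sites with $f$ in place of $h$. So by Stone's formula the spectral measure on $(0,\infty)$ is $\Phi^n(x)\overline{\Phi^n(y)}\,\dd\lambda$.

By Lemma \ref{wkb}, $\sum|\varepsilon_n|$ converges locally uniformly on $(0,\infty)$. Thus $F_n$ converges locally uniformly to a function $F$ without zeros. Since $L_0+V_n\to L$ in the strong resolvent sense, the spectral measure of $L$ on $(0,\infty)$ is $\Phi(x)\overline{\Phi(y)}\,\dd\lambda$.

Finally, Lemma \ref{wkb} gives $R^{L_0}_{-1}(x,x)=\int\Phi^0_\lambda(x)^2(1+\lambda)^{-1}\dd\lambda\lesssim(x+1)^{-1/2}$. So $|V|^{1/2}(L_0+1)^{-1/2}$ is Hilbert--Schmidt, and the negative spectrum is discrete by Weyl's theorem.
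\end{proof}

From now on $V\in\V$, except in the proof of Theorem \ref{T4} Part (2). Then $\sum_{n\ge Z}|V(n)|n^{-\sigma}\le C_\sigma\|V\|_\V Z^{-\sigma}$ for $\sigma>0$ and $Z\ge1$. By Lemma \ref{wkb}, for $\lambda\in J^*$ and $Z\ge X$,
\begin{equation}\label{small}
\sum_{n\ge Z}|\varepsilon_n|\le C\|V\|_\V(\Lambda Z)^{-1/2},
\end{equation}
with $C$ absolute. Since $\Lambda X\ge A$, we can fix $A$ so that this sum is at most $1/4$. Thus $|F|\asymp|F_n|\asymp|F_X|$ on $J^*$ for $n\ge X$.

The vectors $U_z$ are propagated by the transfer matrices $T_z(x,y)$, $y\le x$, generated by
\begin{equation}\label{tm}
T_z(x+1,x)=\begin{pmatrix}1&(x+1)^{-1}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\V(x)-z&1\end{pmatrix}.
\end{equation}
For each fixed $M$ it follows that
\begin{equation}\label{T}
\|T_z(x,y)^{\pm1}\|\lesssim1\qquad\text{if }y\le x\le M(y+1)\text{ and }|z|x\le M .
\end{equation}
If $f$ is a solution on $[\lfloor x/2\rfloor,x]$, where $x\ge1$ and $|z|x\le M$, then also
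\begin{equation}\label{G}
|Df(x-1)|\lesssim\max_{\lfloor x/2\rfloor\le y\le x}|f(y)| .
\end{equation}
Indeed, the equation shows that $Df$ varies by at most a constant times the right side. Moreover
\[
f(x)-f(\lfloor x/2\rfloor)=\sum_{\lfloor x/2\rfloor\le y<x}\frac{Df(y)}{y+1},
\]
and the coefficients $(y+1)^{-1}$ here sum to at least $1/2$.

Suppose that $\Lambda$ is bounded above, so that $\Lambda X\asymp1$. Lemma \ref{wkb} and \eqref{G} give
\begin{equation}\label{hX}
|h_z(X)|+|Dh_z(X-1)|\lesssim1,\qquad\Lambda/8\le|z|\le8\Lambda,\quad|\arg z|\le\pi/3 .
\end{equation}
Together with \eqref{Fn} and \eqref{rep}, this yields
\begin{equation}\label{FU}
|F(\lambda)|\asymp|F_X(\lambda)|\asymp|U_\lambda(X)|,\qquad\lambda\in J^* .
\end{equation}

\begin{defn}
Call a site $x$ \emph{inner} if $\Lambda\le1$ and $x\le1/\Lambda$. Put
\[
b_\Lambda(x)=\Big(\frac1\Lambda\int_{J^*}|\Phi_\lambda(x)|^2\,\dd\lambda\Big)^{1/2}
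\]
if $x$ is inner, and $b_\Lambda(x)=1$ otherwise. We say that $L$ satisfies condition {\rm(R)} if for every $\epsilon>0$ there is $c>0$ such that
\[
\sum_{x\le1/\Lambda}\int_I|\Phi_\lambda(x)|^2\,\dd\lambda\le\epsilon
\]
for all $\Lambda\le1$ and all intervals $I\subset J^*$ with $|I|\le c\Lambda$.
\end{defn}

Condition (R) expresses the absence of narrow resonances. The next lemma turns it into analytic information.

\begin{lem}\label{HB}
Let $E(z)=u_z(X)+iDu_z(X-1)$ and $B(z)=\overline{E(\bar z)}/E(z)$. For $x\le X$ let $p_x(z)=u_z(x)/E(z)$. Then $E$ has no zeros with $\im z\ge0$. For $z=\lambda+i\eta$, $\eta>0$, and $I=[\lambda-\eta,\lambda+\eta]$,
\begin{equation}\label{CD}
1-|B(z)|^2=4\eta\sum_{x<X}|p_x(z)|^2,\qquad|p_x(z)|^2\le\frac C\eta\int_I|p_x(\mu)|^2\,\dd\mu,
\end{equation}
where $C$ is absolute.
\end{lem}

\begin{proof}
Along any vector solution $(f(x),Df(x-1))$ of \eqref{tm}, the quantity $\im(\overline{f(x)}Df(x-1))$ decreases by $\im z\,|f(x)|^2$ from $x$ to $x+1$. For $U_z$ it vanishes at $x=0$. Hence
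\[
|E(z)|^2-|E(\bar z)|^2=4\im z\sum_{x<X}|u_z(x)|^2 .
\]
Since $|E|=|U_\lambda(X)|$ on the real axis, this proves the first two claims.

Let $(f_z(x),Df_z(x-1))$ be the vector solution equal to $(1,i)$ at $X$. For $\im z\ge0$ and $x\le X$ one has $\im(\overline{f_z(x)}Df_z(x-1))\ge1$. So all zeros $a$ of the polynomial $z\mapsto f_z(x)$ lie in the lower half plane. Also $\{f_z,u_z\}=-iE$. Therefore
\[
p_x=\frac{-i\,G}{f_z(x)},\qquad\text{where}\quad\frac1G=\frac{Du_z(x-1)}{u_z(x)}-\frac{Df_z(x-1)}{f_z(x)},
\]
and $\im G>0$ in the upper half plane.

Write $\langle\cdot\rangle$ for the average over $\mu\in I$. For each zero $a$, concavity gives
\[
\langle\log|\mu-a|^2\rangle\le\log(|\lambda-a|^2+\eta^2/3)\le\log|z-a|^2 .
\]
Thus $\langle\log|f_\mu(x)|\rangle\le\log|f_z(x)|$.

For $G$ we use Kolmogorov's device. The function $\re(e^{i\pi/4}G^{-1/2})$ is positive, harmonic and comparable to $|G|^{-1/2}$. It dominates the Poisson integral of its boundary values, so
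\[
|G(z)|^{-1/2}\ge c\langle|G|^{-1/2}\rangle\ge c\exp\big(-\tfrac12\langle\log|G|\rangle\big).
\]
It follows that $\log|p_x(z)|\le C+\langle\log|p_x|\rangle$. Jensen's inequality finishes the proof.
\end{proof}

We next relate low energies to zero energy, under the condition
\begin{equation}\label{H}
\rho(x)\lesssim\Big(\frac{y+1}{x+1}\Big)^{1/4}\rho(y),\qquad x\le y .
\end{equation}

\begin{lem}\label{zero}
Every $V\in\V_0$ satisfies \eqref{H}. If $V\in\V$ satisfies \eqref{H}, then {\rm(R)} holds. Moreover, for $\Lambda\le1$, $\lambda\in J^*$ and $x\le1/\Lambda$,
\begin{equation}\label{Frho}
|F(\lambda)|\asymp\rho(1/\Lambda),\qquad|\Phi_\lambda(x)|\lesssim\frac{\rho(x)}{\rho(1/\Lambda)}\lesssim\max_{y\le x}|\Phi_\lambda(y)| .
\end{equation}
\end{lem}

\begin{proof}
Give $\mathbb R^2$ the norm $|a|/8+|b|$. In it, $T_0(w+1,w)^{-1}$ has norm at most
\[
\Big(1+\frac1{8(w+1)}\Big)\big(1+8|V(w)|\big).
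\]
For $V\in\V_0$ we have $\sum_{x\le w<y}|V(w)|\le C+\frac1{64}\log\frac{y+1}{x+1}$. Multiplying the norms gives \eqref{H}.

Now assume \eqref{H}. Use at each site $w$ a positively oriented orthonormal frame with first vector $U_0(w)/\rho(w)$. In these frames $T_0(w',w)$ is upper triangular, with diagonal entries $\rho(w')/\rho(w)$ and $\rho(w)/\rho(w')$. By \eqref{T} all its entries are bounded when $w'\le2w+1$. Multiply along the sequence $w_0=y$, $w_{j+1}=(2w_j+1)\wedge x$, stopped at $x$. This gives
\[
\|T_0(x,y)\|\lesssim\rho(x)\rho(y)\sum_j\rho(w_j)^{-2}\lesssim\frac{\rho(x)}{\rho(y)}\Big(\frac{x+1}{y+1}\Big)^{1/2}.
\]
Variation of constants gives $U_\lambda(x)=U_0(x)-\lambda\sum_{y<x}u_\lambda(y)T_0(x,y)\binom01$. Hence
\[
|U_\lambda(x)-U_0(x)|\le C\lambda x\,\rho(x)\max_{y<x}\frac{|U_\lambda(y)|}{\rho(y)} .
\]
By induction the left side is at most $\rho(x)/2$ as long as $\lambda x\le c$, for a small constant $c$. Then \eqref{T} extends the relation $|U_\lambda(x)|\asymp\rho(x)$ to all $x\le X$, and gives $\rho(X)\asymp\rho(1/\Lambda)$. Now \eqref{FU} and \eqref{G} prove \eqref{Frho}.

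Finally, \eqref{H} and \eqref{Frho} give $\sum_{x\le1/\Lambda}|\Phi_\lambda(x)|^2\lesssim1/\Lambda$ on $J^*$. This implies (R).
\end{proof}

\section{Decay Estimates for $L$}

\subsection{Estimates for spectral vectors}

\begin{lem}\label{inner}
Assume {\rm(R)}. For all $\Lambda>0$ and $x\le X$,
\[
\|S_X\|_X\lesssim1,\qquad\|\Phi^X(x)\|_X+[\zeta_\Lambda\Phi^X(x)]_X\lesssim b_\Lambda(x).
\]
There is $\Lambda_0\ge16$ such that for $\Lambda\ge\Lambda_0$, $x\le X$ and $k\le6$,
\begin{equation}\label{high}
\|\partial^k\Phi^X(x)\|_{L^2(J)}\lesssim\Big(\frac{x+1}\Lambda\Big)^{1/2}+\Lambda^{-1/3}\lesssim1 .
\end{equation}
\end{lem}

\begin{proof}
\underline{For large $\Lambda$:} Here $\Omega_X\asymp1$. The sequence $\Phi^X+R^{L_0}_{\lambda+i0}V_X\Phi^X$ is annihilated by $L_0-\lambda$, so it is a multiple of $\Phi^0$. Comparing the coefficients of $\bar h$ and $h$ at large sites, using \eqref{rep}, gives
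\[
\Phi^X=\Phi^0-R^{L_0}_{\lambda+i0}V_X\Phi^X,\qquad S_X=1-2\pi i\sum_{y<X}\Phi^0(y)V(y)\Phi^X(y).
\]
We have $\sum_{y<X}|V(y)|\lesssim\log\Lambda$. By Lemma \ref{freehigh}, the operator $R^{L_0}_{\lambda+i0}V_X$ has norm $\mathcal O(\Lambda^{-2/3}\log^2\Lambda)$ with respect to $\max_{x\le X}\|f(x)\|_X$. Fix $\Lambda_0$ so that this norm is at most $\Lambda^{-1/2}$ for $\Lambda\ge\Lambda_0$. Then
\[
\|\Phi^X(x)\|_X\lesssim\Lambda^{-1/3},\qquad\|\Phi^X(x)-\Phi^0(x)\|_X\lesssim\Lambda^{-5/6},\qquad\|S_X\|_X\lesssim1 .
\]
This and Lemma \ref{freehigh} prove \eqref{high}. The first inequality in \eqref{bern} then bounds $[\zeta_\Lambda\Phi^X(x)]_X$.

\underline{For $\Lambda\le\Lambda_0$:} Here $\Lambda X\asymp1$ and $\Omega_X\asymp1/\Lambda$. By \eqref{FU}, $|p_x|\asymp|\Phi(x)|$ on $J^*$ for $x\le X$. If such an $x$ is not inner, then $|p_x|\lesssim1$ on $J^*$ by \eqref{T}.

Thus (R) and \eqref{CD} provide $c\in(0,1/20)$, independent of $\Lambda$, such that $1/2\le|B|\le1$ in the upper half of the rectangle
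\[
\mathcal Q=\{\Lambda/5<\re z<5\Lambda,\ |\im z|<c\Lambda\}.
\]
Since $|E(\bar z)|=|B(z)E(z)|$, the polynomial $E$ has no zeros in $\mathcal Q$. Moreover $|B|\le2$ in $\mathcal Q$, and $|p_x(\bar z)|\le2|p_x(z)|$ in its upper half. By \eqref{CD} and Fubini's theorem,
\[
\iint_{\mathcal Q}|p_x|^2\lesssim\Lambda\int_{J^*}|p_x|^2\,\dd\mu\lesssim\Lambda^2b_\Lambda(x)^2 .
\]
The mean value property and Cauchy's estimates give $\|p_x\|_X\lesssim b_\Lambda(x)$ and $\|B\|_X\lesssim1$.

The function
\[
g:=\frac{F_X}E=h(X)\,\frac{1-B}{2i}-Dh(X-1)\,\frac{1+B}2
\]
is analytic and bounded in $\mathcal Q$, by \eqref{hX}. On $J$ it has modulus $\asymp1$, by \eqref{FU}. So $\|g\|_X+\|1/g\|_X\lesssim1$. On $J$ we have $\Phi^X(x)=p_x/g$ and $S_X=B\bar g/g$. The claims follow from these identities and \eqref{bern}.
\end{proof}

\begin{lem}\label{outer}
Assume {\rm(R)}. For all $\Lambda>0$, $x\in\mathbb Z_+$ and $n\ge\max(x,X)$,
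\[
\|\Phi^n(x)\|_n+[\zeta_\Lambda\Phi^n(x)]_n\lesssim b_\Lambda(x).
\]
In particular $|\Phi_\lambda(x)|\lesssim b_\Lambda(x)$ for $\lambda\in J$.
\end{lem}

\begin{proof}
Put $Q_n=F_n/F_X$, so that $|Q_n|\asymp1$. By \eqref{pruf},
\[
Q_{n+1}=Q_n+\frac{V(n)}{2\pi i}\big(S_X\overline{Q_n}\,h(n)^2-Q_n|h(n)|^2\big).
\]
Lemmas \ref{free} and \ref{inner} give
\[
\|Q_{n+1}\|_{n+1}\le\|Q_{n+1}\|_n\le\|Q_n\|_n\big(1+C|V(n)|(\Lambda n)^{-1/2}\big).
\]
So $Q_n$, $Q_{n+1}$, their reciprocals and $S_n=S_X\overline{Q_n}/Q_n$ are bounded in $\|\cdot\|_n$. Consequently $\delta_n:=F_n/F_{n+1}-1=-\varepsilon_nQ_n/Q_{n+1}$ satisfies
\[
\|\delta_n\|_n\lesssim|V(n)|(\Lambda n)^{-1/2},\qquad[\widetilde\zeta_\Lambda\delta_n]_n\lesssim|V(n)|(\Lambda n)^{-1/4}.
\]
Here $\widetilde\zeta_\Lambda$ is a cutoff equal to $1$ on the support of $\zeta_\Lambda$, and we used \eqref{bern}. Both bounds are summable over $n\ge X$, uniformly in $\Lambda$.

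With $m=\max(x,X)$ we have $\Phi^n(x)=\Phi^m(x)\prod_{m\le j<n}(1+\delta_j)$. It therefore suffices to treat $n=m$. For $x\le X$ this is Lemma \ref{inner}. For $x>X$ we have $\Phi^x(x)=(S_xh(x)-\overline{h(x)})/(2\pi i)$. So $\|\Phi^x(x)\|_x\lesssim(\Lambda x)^{-1/4}$, and \eqref{bern} applies.
\end{proof}

\subsection{Time decay for $L$}

Fix $0\le\zeta\in C_c^\infty((1/2,2))$ with $\sum_{j\in\mathbb Z}\zeta(2^{-j}\lambda)=1$ for $\lambda>0$. For $t\ge1$ write
\begin{equation}\label{dyad}
K(t,x,y)=\sum_{\Lambda=2^j/t}K_\Lambda,\qquad K_\Lambda=\int e^{-it\lambda}\zeta_\Lambda\,\Phi(x)\overline{\Phi(y)}\,\dd\lambda .
\end{equation}
The sum converges absolutely. Since $\Phi(x)\overline{\Phi(y)}$ is real, $K$ is symmetric in $x$ and $y$.

\begin{lem}\label{block}
Assume {\rm(R)}. Let $t\ge1$ and $x\le y$. Put $\tau=\Lambda t$ and $r=(y+1)/(\Lambda t^2)$. Then
\begin{equation}\label{blk}
|K_\Lambda|\lesssim\frac{b_\Lambda(x)b_\Lambda(y)}t\Big(\tau\wedge\tau^{-1/5}+1_{\{\tau\ge1\}}\,(r\wedge r^{-1})^{1/2}\Big).
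\end{equation}
If $y\le t$, the last term may be omitted.
\end{lem}

\begin{proof}
Write $b=b_\Lambda(x)b_\Lambda(y)$. Lemma \ref{outer} gives $|K_\Lambda|\lesssim\Lambda b$, which suffices when $\tau$ is bounded. Let $\tau\ge1$. We cut off the potential at
\[
Z=\max\big(y,\ X,\ \lceil\tau^{8/5}/\Lambda\rceil\big),
\]
and write $K^Z_\Lambda$ for the integral in \eqref{dyad} with $\Phi^Z$ in place of $\Phi$.

By \eqref{pruf} and \eqref{small}, $S_n=S_Z+\mathcal O((\Lambda Z)^{-1/2})$ for $n\ge Z$. The term $|h(n)|^2$ does not contribute to $\re\varepsilon_n$. Therefore
\[
\Big|\frac{F_Z}F\Big|^2=\prod_{n\ge Z}|1+\varepsilon_n|^{-2}=1-\frac1\pi\sum_{n\ge Z}V(n)\im\big(S_Zh(n)^2\big)+\mathcal O\big((\Lambda Z)^{-1}\big).
\]
Since $S_Z\overline{\Phi^Z(y)}=\Phi^Z(y)$, it follows that
\[
\Phi(x)\overline{\Phi(y)}-\Phi^Z(x)\overline{\Phi^Z(y)}=-\frac1\pi\sum_{n\ge Z}V(n)\im\big(\Phi^Z(x)\Phi^Z(y)h(n)^2\big)+\mathcal O\Big(\frac b{\Lambda Z}\Big).
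\]
Insert a cutoff in each of the three factors. Lemmas \ref{outer} and \ref{free} bound the Fourier transform of the product by $Cb\Lambda(\Lambda n)^{-3/4}$. Summing over $n$ gives
\[
|K_\Lambda-K^Z_\Lambda|\lesssim b\Lambda(\Lambda Z)^{-3/4}\le b\Lambda\tau^{-6/5}=b\,t^{-1}\tau^{-1/5}.
\]
It remains to estimate $K_\Lambda^Z$.

\underline{For $Z=\lceil\tau^{8/5}/\Lambda\rceil$:} Here $\Omega_Z\lesssim t\tau^{-1/5}$. Six integrations by parts and Lemma \ref{outer} give $|K^Z_\Lambda|\lesssim b\Lambda(\Omega_Z/t)^6\lesssim b\,t^{-1}\tau^{-1/5}$.

\underline{For $Z=y$:} Here $b_\Lambda(y)=1$, and \eqref{rep} gives $\Phi^y(x)\overline{\Phi^y(y)}=\pi^{-1}\im(\Phi^y(x)h(y))$. Convolve the bounds of Lemmas \ref{outer} and \ref{free}. Since $\Omega_y/t\asymp r^{1/2}$, we obtain
\[
|K^Z_\Lambda|\lesssim b\,\Omega_y^{-1}(1+t/\Omega_y)^{-2}\lesssim b\,t^{-1}(r\wedge r^{-1})^{1/2}.
\]

\underline{For $Z=X$:} If $\Lambda\le\Lambda_0$, then $\tau^{8/5}\le\Lambda X\lesssim1$, and this case has been settled. Otherwise $b=1$ and $r\lesssim1$. Two integrations by parts, the Cauchy--Schwarz inequality and \eqref{high} give
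\[
|K^Z_\Lambda|\lesssim t^{-2}\Big(\Big(\frac{y+1}\Lambda\Big)^{1/2}+\Lambda^{-1/3}\Big)\le t^{-1}\big(r^{1/2}+\tau^{-1/5}\big).
\]

This proves \eqref{blk}. If $y\le t$, then $r\le2/\tau$, which gives the last claim.
\end{proof}

The next lemma supplies the converse implications. It does not assume (R).

\begin{lem}\label{conv}
\begin{enumerate}
\item If \eqref{W} holds, then for $\Lambda\le1$ and every interval $I\subset J^*$,
\[
\int_I|\Phi_\lambda(x)|^2\,\dd\lambda\lesssim W(x)^2\,|I|\,\Lg(\Lambda/|I|)\,\Lg^{-2\gamma}(1/\Lambda).
\]
In particular {\rm(a)} implies {\rm(R)}.
\item There is $c>0$ such that $\max_{x<R}|K(c\sqrt R,x,0)|\gtrsim R^{-1/2}$ for all large integers $R$. In particular \eqref{W} implies {\rm(i)}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $|K|\le1$ and $K(-s,x,x)=\overline{K(s,x,x)}$. So \eqref{W} gives
\[
|K(s,x,x)|\lesssim W(x)^2|s|^{-1}\Lg^{-2\gamma}|s|,\qquad s\ne0 .
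\]
Let $I=[\mu-\eta,\mu+\eta]$. Fix $0\le\theta\in C_c^\infty((-2,2))$ with $\theta=1$ on $[-1,1]$, and put
\[
g(\lambda)=\theta\big((\lambda-\mu)/\eta\big)-\theta\big((\lambda+16\Lambda)/\eta\big).
\]
Then $g\ge1_I$ on $(0,\infty)$, and $|\widehat g(s)|\lesssim\eta|\widehat\theta(\eta s)|(1\wedge\Lambda|s|)$. The integral in question is at most $(2\pi)^{-1}\int|\widehat g(s)K(s,x,x)|\,\dd s$. Splitting this at $|s|=1/\Lambda$ gives the bound.

(2) Let $v(t)=e^{-itL}\Pac\chi_0$, which has constant nonzero norm. The energy
\[
(v,L_0v)=\sum_x(x+1)|v(x+1)-v(x)|^2
\]
is bounded in time. With $m(x)=\max(0,1-x/R)$, summation by parts gives
\[
\Big|\frac{\dd}{\dd t}(v,mv)\Big|\le\frac2R\sum_{x<R}(x+1)|v(x)|\,|v(x+1)-v(x)|\lesssim R^{-1/2}.
\]
At $t=0$ we have $(v,mv)\to\|v\|^2$ as $R\to\infty$. So for small $c$ and large $R$, $\sum_{x<R}|v(t,x)|^2\ge\|v\|^2/2$ at $t=c\sqrt R$. This is the lower bound. With \eqref{W} it gives $W(0)W(R)\gtrsim\log^{2\gamma}R$.
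\end{proof}

\begin{lem}\label{crit}
Assume {\rm(R)}. Then \eqref{W} is equivalent to {\rm(i)} and {\rm(ii)}. Under \eqref{H} it is also equivalent to {\rm(i)} and {\rm(ii$'$)}.
\end{lem}

\begin{proof}
By Lemma \ref{outer} and the definition of $b_\Lambda$, if (i) holds then (ii) is equivalent to
\begin{equation}\label{bW}
b_\Lambda(x)\lesssim W(x)\Lg^{-\gamma}(1/\Lambda)\qquad\text{for all }\Lambda\text{ and }x .
\end{equation}
At sites that are not inner, \eqref{bW} follows from (i). Hence Lemma \ref{conv}, with $I=J^*$, shows that \eqref{W} implies (i) and (ii).

Conversely, assume (i) and \eqref{bW}, and sum \eqref{blk} over $\tau=2^j$. By \eqref{lg}, $\Lg t\lesssim\Lg\tau\,\Lg(1/\Lambda)$. So the first term contributes at most a constant times
\[
\frac{W(x)W(y)}{t\,\Lg^{2\gamma}t}\sum_{\tau=2^j}(\tau\wedge\tau^{-1/5})\Lg^{2\gamma}\tau ,
\]
and the series converges. The second term is needed only when $y>t\ge1/\Lambda$. Then $b_\Lambda(y)=1\lesssim W(y)\Lg^{-2\gamma}t$ and $b_\Lambda(x)\lesssim W(x)$. Since $\sum_\Lambda(r\wedge r^{-1})^{1/2}\lesssim1$, we obtain \eqref{W}.

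Finally assume \eqref{H} and (i). By \eqref{Frho}, (ii$'$) implies \eqref{bW} at inner sites. By \eqref{Frho} and the monotonicity of $W$, (ii) implies (ii$'$).
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Condition (R) follows from (b) directly, from (a) by Lemma \ref{conv}, and from $V\in\V_0$ by Lemma \ref{zero}. So Lemma \ref{crit} proves Theorem \ref{T2}. With $\gamma=0$ and $W=1$ it proves that (a) and (b) are equivalent. For this choice (ii$'$) is (c). As \eqref{H} follows both from (c) and from $V\in\V_0$, the rest of Theorem \ref{T1} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} Part (1)]
Write $u=u_0$. The equation gives
\[
Du(x)=\sum_{y\le x}V(y)u(y),\qquad u(x)=1+\sum_{y<x}(H_x-H_y)V(y)u(y).
\]
By \eqref{mom} and Gronwall's inequality, $|u(x)|\lesssim\Lg x$. So $Du(x)\to a_V$ and $u(x)/\log x\to a_V$. If $a_V\ne0$, then $\rho(x)\asymp\Lg x$.

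If $a_V=0$, then $Du(x)=-\sum_{y>x}V(y)u(y)$. Choose $x_0$ with $\sum_{y>x_0}|V(y)|H_y\le1/4$. For $x\ge x_0$,
\[
|u(x)-u(x_0)|\le\sum_{y>x_0}|V(y)u(y)|\,(H_x\wedge H_y).
\]
For $\epsilon>0$ the finite number $m_\epsilon=\sup_{y\ge x_0}|u(y)|/(1+\epsilon H_y)$ therefore satisfies $m_\epsilon\le|u(x_0)|+m_\epsilon/4$. Letting $\epsilon\to0$ gives $|u|\le\frac43|u(x_0)|$ on $[x_0,\infty)$. The display then gives $|u(x)-u(x_0)|\le\frac13|u(x_0)|$. As $u$ cannot vanish at two consecutive sites, $\rho\asymp1$.

In both cases (c) holds, and Theorem \ref{T1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} Part (2)]
We claim that
\begin{equation}\label{reg}
\rho(x)/\Lg x\lesssim\rho(y)/\Lg y,\qquad x\le y .
\end{equation}
Under the first hypothesis this follows from $\rho\asymp\Lg$. Under the second, $u\ge1$, and $Du$ is nonnegative, nondecreasing and eventually positive. So $(u(x)-1)/H_x$ is nondecreasing and eventually positive, while $\rho\asymp u$ by \eqref{G}. This proves \eqref{reg}.

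Now \eqref{reg} implies (c) and \eqref{H}. It also implies (ii$'$) for $\gamma=1$ whenever $W\gtrsim\Lg^2$. Theorem \ref{T1} and Lemma \ref{crit} give all the claims except \eqref{point}.

Put $\beta(x,s)=\Lg(x\wedge s)/\Lg s$. By \eqref{Frho} and \eqref{reg}, $b_\Lambda(x)\lesssim\beta(x,1/\Lambda)$. The function $\beta$ is nonincreasing in $s$, and by \eqref{lg}
\[
\beta(x,1/\Lambda)\lesssim\Lg(\Lambda s)\,\beta(x,s),\qquad s>0 .
\]
Use this for $x$ and $y$, with $s=t$ in the first term of \eqref{blk} and $s=t^2/(y+1)$ in the second. The resulting factors $\Lg^2\tau$ and $\Lg^2(1/r)$ do not affect the convergence of the sums. Both values of $s$ are at least $N$, so \eqref{point} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} Part (3)]
If $a_V=0$, then $\rho\asymp1$, and (ii$'$) fails at $x=0$ for every $\gamma>0$.

Let $a_V\ne0$. For $w>0$ we have $|H_0^{(1)}(w)|\lesssim\Lg(1/w)$, and $i\pi H_0^{(1)}(w)\sim-2\log w$ as $w\to0$. By \eqref{hankel}, $|h_\lambda(x)|\lesssim\Lg(1/\lambda)$ uniformly for $\lambda\le1$ and $x\in\mathbb Z_+$. Also $h_\lambda(x)/\log(1/\lambda)\to1$ as $\lambda\to0$, for each $x$. By \eqref{Frho} and Lemma \ref{outer}, $|u_\lambda(x)|\lesssim\Lg x$ for $\lambda\le1$. Dominated convergence in \eqref{Fn}, with $n=\infty$, gives
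\[
F(\lambda)/\log(1/\lambda)\to a_V,\qquad\lambda\to0 .
\]
For fixed $x,y,j$ and $\Lambda=2^j/t$, the substitution $\lambda=\mu/t$ now yields
\[
t\log^2t\;K_\Lambda\to a_V^{-2}\,u(x)u(y)\int e^{-i\mu}\zeta(2^{-j}\mu)\,\dd\mu .
\]
For large $t$, Lemma \ref{block} bounds the left side by $C_{x,y}(2^j\wedge2^{-j/5})\Lg^2(2^j)$. We may thus sum over $j$. Integration by parts shows that the integrals on the right sum to $-i$.
\end{proof}

\subsection{Sharpness of the conditions on the potential}

\begin{proof}[Proof of Theorem \ref{T4} Part (1)]
We choose a positive $u$ with $u(0)=1$ and put $V=-L_0u/u$, so that $u_0=u$. We take $u$ continuous and piecewise affine as a function of $H_x$. Then $Du$ is its slope, and $V(x)$ is the jump of the slope divided by $u(x)$. Let $2\le x_1<x_2<\cdots$ be integers that grow sufficiently fast.

For the first example let $u$ decrease affinely from $2^{1-j}$ at $x_j$ to $2^{-j}$ at $x_j^2$, and let it be constant elsewhere. Then $V$ is supported at the points $x_j$ and $x_j^2$, where it is $\mathcal O(1/\log x_j)$. So $\sum|V|\omega<\infty$, and $V\in\V_0$. But $\rho\to0$, so (c) and hence (a) fail.

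For the second let $x_0=0$, and let $u$ have slope $2^{-j}$ between $x_j$ and $x_{j+1}$. For $j\ge1$ we have $u(x_j)\ge2^{1-j}H_{x_j}$, so $|V(x_j)|\le1/H_{x_j}$. Again $\sum|V|\omega<\infty$. The solution $u$ is unbounded, but $\rho(x)=o(\log x)$. So (ii$'$) fails at $x=0$ for $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} Part (2)]
Fix $G\in C^2(\mathbb R)$ that is positive on $(1,2)$ and zero elsewhere. For an integer $N$ put $g(x)=G(x/N)$. Then $L_0g$ is supported in $[N,2N]$, and $|L_0g|\le C_0/N$. Given $\epsilon>0$, put $\mu=C_0/(\epsilon N)$ and define
\[
V=\mu-1_{\{g\ge\epsilon\}}\,\frac{L_0g}g\qquad\text{on }[N,2N].
\]
Then $0\le V\le2\mu$ there, and $(L-\mu)g=1_{\{g<\epsilon\}}L_0g$.

Make this construction on disjoint blocks with parameters $\epsilon_j\to0$ and $N_j$, and put $V=0$ elsewhere. If $N_j$ grows fast enough, then $V$ is bounded, $V(x)\le\omega(x)/(x+1)$ and $\sum V(x)(x+1)^{-1/2}<\infty$. The proportion of sites in the block with $g_j<\epsilon_j$ tends to zero. Hence there are $\eta_j>0$ with
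\[
\|(L-\mu_j)g_j\|\le\eta_j\|g_j\|/N_j,\qquad\eta_j\to0 .
\]
Since $L\ge L_0$ and $L_0$ is nonnegative with trivial kernel, Proposition \ref{prop} gives $\Pac=I$. At $t_j=N_j/(2\eta_j)$,
\[
|(g_j,e^{-it_jL}g_j)|\ge\tfrac12\|g_j\|^2\ge\frac{\|g_j\|_1^2}{2N_j}.
\]
Thus $t_j\|e^{-it_jL}\|_{1\to\infty}\ge1/(4\eta_j)\to\infty$.
\end{proof}

\end{document}
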